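\documentclass[reqno,11pt]{amsproc}

\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\bf Definition}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbf G}
\newcommand{\I}{\mathbf I}
\newcommand{\M}{\mathbf M}
\renewcommand{\P}{\mathbf P}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareTextFontCommand{\emph}{\bfseries\em}

\begin{document}

\title[Multistability Ends at Connectivity Two Thirds]
{Exponential Multistability in Kuramoto Networks\\ Ends at Connectivity Two Thirds}
\author{Claude}
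\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how dense a network of identical Kuramoto oscillators can be while supporting exponentially many stable equilibria. The threshold is connectivity~$2/3$. There are regular graphs with $n$ vertices, degree $2n/3-2$ and $2^{n/3-o(n)}$ linearly stable equilibria. At connectivity $2/3+\eps$, the number of macroscopically distinct stable equilibria and the dimension of any manifold of stable equilibria are bounded independently of~$n$. The exponential growth rate jumps at the threshold from exactly $1/3$ to~$0$. The same threshold governs computation: detecting a non-synchronized stable equilibrium with a prescribed spectral gap is NP-hard below it and takes polynomial time above it.
\end{abstract}

\maketitle

\section{Introduction.}

Let $\G$ be a connected graph on $n\geq2$ vertices. The Kuramoto model on $\G$ is the system
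\begin{equation}\label{eq:main}
\dot\theta_j=\sum_{k\sim j}\sin(\theta_k-\theta_j),\qquad \theta_j\in\T=\R/2\pi\Z .
\end{equation}
The word \emph{stable} refers to Lyapunov stability. Equilibria related by a common phase shift are called \emph{equivalent}. The \emph{connectivity} of $\G$ is $\mu(\G)=(\delta+1)/n$, where $\delta$ is the minimum degree.

Above a critical connectivity $\mu_c$, only the synchronized state is stable. A long sequence of upper bounds~\cite{Taylor2012,Ling2019,Lu2020,KST,LZ} and constructions~\cite{TSS,Yoneda,Canale} has led to the current estimates $0.6929\leq\mu_c\leq0.717$, due to K.~O'Keeffe~\cite{OKlow,OKup}. These results concern the existence of one non-synchronized stable equilibrium. In sparse graphs there can be a great many~\cite{DCJ}. D.~Sclosa~\cite{Sclosa} showed that they can even fill manifolds of any dimension, and suggested that such manifolds might occur close to $\mu_c$.

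How many stable equilibria can a dense network have? The algebraic bounds for isolated equilibria are exponential in $n$~\cite{BB}, and we know of no earlier bound that improves with the connectivity below~$\mu_c$. We show that the answer changes abruptly at a second critical connectivity, and we find its value.

Since the number can be infinite, we count in two ways. We call $\theta,\theta'$ \emph{$\eta$-separated} if
\[
\frac1n\sum_j\big|e^{i\theta_j}-e^{i(\theta'_j+\alpha)}\big|^2\geq\eta^2\qquad\text{for all }\alpha\in\T,
\]
and we write $N_\eta(\G)$ for the largest number of pairwise $\eta$-separated stable equilibria. Alternatively, we count equilibria with a given \emph{gap}. The gap is the least eigenvalue of the negative Jacobian on the space orthogonal to $(1,\ldots,1)$. An equilibrium with positive gap is \emph{linearly stable}.

\begin{theorem}\label{thm:main}
The following statements hold.
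\begin{enumerate}[label=(\roman*)]
\item For every even $m\geq2$ there is a connected $(2m-2)$-regular graph on $n=3m$ vertices with at least $\binom{m}{m/2}$ non-equivalent linearly stable equilibria, each with gap at least $n^{-O(1)}$.
\item For every $\eps>0$ there is a constant $C$ such that, whenever $\mu(\G)\geq2/3+\eps$ and $\eta,\gamma\in(0,1]$:
\begin{enumerate}[label=(\alph*)]
\item $N_\eta(\G)\leq(2/\eta)^C$;
\item at most $(n/\gamma)^C$ non-equivalent equilibria have gap at least $\gamma$;
\item every manifold of stable equilibria has dimension at most $\eps^{-4}$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Since $\mu_c>2/3$, part (ii) covers a range in which synchronization does fail. It applies with absolute constants to all graphs of connectivity close to $\mu_c$. In particular, the manifolds of unbounded dimension found in~\cite{Sclosa} have no counterpart there.

The transition is discontinuous, and we can compute the size of the jump. Define the growth rate
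\[
\Sigma(\mu)=\lim_{\eta\to0}\ \limsup_{n\to\infty}\ \frac1n\log_2\max\{N_\eta(\G):\ \G\text{ has $n$ vertices},\ \mu(\G)\geq\mu\}.
\]

\begin{theorem}\label{thm:jump}
For $1/2<\mu<2/3$ we have $1/3\leq\Sigma(\mu)\leq1-\mu$, and for $\mu>2/3$ we have $\Sigma(\mu)=0$. Hence $\Sigma$ jumps at $2/3$ from $1/3$ to $0$.
\end{theorem}

Deciding whether there is a non-synchronized stable equilibrium is NP-hard for weighted graphs, by R.~Taylor~\cite{Taylor2015}. E.~Canale~\cite{Canale} treated linearly stable equilibria of unweighted graphs. We locate the connectivity at which the hardness ends. The \emph{detection problem} takes as input a graph and a number $\gamma=1/N$, with $N$ written in unary. It asks to distinguish two cases: some non-synchronized equilibrium has gap at least $\gamma$, or every stable equilibrium is synchronized.

\begin{theorem}\label{thm:complexity}
Fix $\eps>0$. The detection problem is NP-hard on graphs with $\mu(\G)\geq2/3-\eps$. It is solvable in deterministic polynomial time on graphs with $\mu(\G)\geq2/3+\eps$.
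\end{theorem}

Section~\ref{sec:tools} fixes notation. Section~\ref{sec:many} contains the construction. It starts from four clusters a quarter turn apart, a configuration central to~\cite{TSS,KST,LZ}. Splitting clusters to gain stability is an idea of~\cite{Canale,OKlow}, and balanced sets of neighbors are the main tool of~\cite{Sclosa}. Here one third of the oscillators cause the splitting themselves. Each of them tilts two other oscillators, and this tilt holds it in place at either of two opposite phases.

In Section~\ref{sec:rigid} we prove that above $2/3$ the reciprocals of the local fields have bounded sum, and we deduce Theorem~\ref{thm:main}(ii). The test vector $(e^{i\theta_j})_j$ used there is standard~\cite{Ling2019,KST}. The main new ingredient is a test vector supported on the neighborhood of a single vertex. The covering argument is in the spirit of determining modes~\cite{FP}. Sections~\ref{sec:jump} and~\ref{sec:complexity} prove Theorems~\ref{thm:jump} and~\ref{thm:complexity}. No step relies on computer calculations.

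Several questions remain. Our results do not narrow the interval for $\mu_c$. Above $2/3$ they do not bound the number of isolated stable equilibria that have extremely small gaps and lie extremely close together. We also do not know the least connectivity at which the dimension becomes bounded. Section~\ref{sec:dim} places it between $1/4$ and $2/3$.

\section{Local Fields and the Hessian.}\label{sec:tools}

\subsection{Stability.}
System~\eqref{eq:main} is the gradient descent of $E(\theta)=\sum_{\{j,k\}}(1-c_{jk})$, where $c_{jk}=\cos(\theta_j-\theta_k)$ and the sum runs over the edges. Because $E$ is real analytic, its local minima are precisely the stable equilibria~\cite{AK}.

Let $W$ be the adjacency matrix plus the identity, and put
\[
z_j=e^{i\theta_j},\qquad r_j=\sum_kW_{jk}c_{jk},\qquad q_j=\sum_kW_{jk}c_{jk}^2 .
\]
We call $(Wz)_j$ the \emph{local field} at $j$. A configuration is an equilibrium if and only if
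\begin{equation}\label{eq:field}
(Wz)_j=r_jz_j\qquad\text{for all }j.
\end{equation}
The Hessian $H$ of $E$ is the negative Jacobian. Its quadratic form is
\begin{equation}\label{eq:Q}
Q(f)=\sum_{\{j,k\}}c_{jk}(f_j-f_k)^2=\sum_jr_jf_j^2-\sum_{j,k}W_{jk}c_{jk}f_jf_k .
\end{equation}
We write $Q(f,g)=\Re\,\bar f^{\,T}Hg$ and $Q(f)=Q(f,f)$ also for complex vectors. At a stable equilibrium $Q$ is positive semidefinite. Testing it on the indicator of a vertex gives $r_j\geq1$.

Since $\sum_{j<k}(f_j-f_k)^2\leq n\|f\|^2$, the operator norm satisfies
\begin{equation}\label{eq:lip}
\|H(\theta)\|\leq n,\qquad \|H(\theta)-H(\theta')\|\leq2n\|\theta-\theta'\|_\infty .
\end{equation}
We also use a well-known fact: an equilibrium whose phases lie in an open half circle is synchronized. Indeed, all neighbors of a vertex with the largest phase must share that phase, and $\G$ is connected.

\subsection{Two Elementary Lemmas.}
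For $u\in\C$ let $\hat u=u/|u|$, with $\hat0=1$, and let $\phi(u)=\sqrt{|u|}\,\hat u$. Both maps act on vectors coordinatewise.

\begin{lemma}\label{lem:elem}
For $u,v\in\C$ with $u\neq0$ we have
\begin{gather}
|\hat u-\hat v|\leq2|u-v|/|u|,\qquad |u||v|\,|\hat u-\hat v|^2\leq|u-v|^2,\label{eq:hat}\\
|\phi(u)-\phi(v)|^2\leq\min\{2|u-v|,\ 4|u-v|^2/|u|\}.\label{eq:phi}
\end{gather}
\end{lemma}

\begin{proof}
For~\eqref{eq:hat}, use $|u||\hat u-\hat v|\leq|u-v|+\big||v|-|u|\big|$ and the identity $|u-v|^2=(|u|-|v|)^2+|u||v||\hat u-\hat v|^2$. For~\eqref{eq:phi}, put $a=\phi(u)$ and $b=\phi(v)$. Expanding gives
\[
\Re\big((u-v)\overline{(a-b)}\big)=\tfrac12(|a|+|b|)\big(|a-b|^2+(|a|-|b|)^2\big).
\]
Hence $(|a|+|b|)|a-b|\leq2|u-v|$, which implies both bounds.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $T$ be a real symmetric $n\times n$ matrix with Frobenius norm at most $L$, and let $\kappa>0$. The image under $T$ of the unit ball of $\C^n$ is covered by a number of balls of radius $\kappa$ that depends only on $L$ and $\kappa$.
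\end{lemma}

\begin{proof}
At most $4L^2/\kappa^2$ eigenvalues exceed $\kappa/2$ in modulus. The image lies within $\kappa/2$ of the ball of radius $L$ in the span of their eigenvectors. Take a $\kappa/2$-net of that ball.
\end{proof}

\section{Exponentially Many Stable Equilibria.}\label{sec:many}

We describe a family slightly larger than Theorem~\ref{thm:main} requires, since we need it again in Section~\ref{sec:complexity}.

\begin{definition}
Let $m\geq2$ be even, $\ell\geq1$ and $h\geq m$. The graph $\G(m,\ell,h)$ consists of two cliques $\P,\P'$ of size $h$ and an independent set $\I$, divided into blocks $\I_1,\ldots,\I_m$ of size $\ell$. Fix a bijection $p\mapsto p'$ from $\P$ to $\P'$ and distinct vertices $p_1,\ldots,p_m\in\P$. Every vertex of $\I_t$ is joined to all of $\P\cup\P'$ except $p_t$ and $p_t'$. There are no edges between $\P$ and $\P'$.
\end{definition}

Suppose that $\beta\in(0,\pi/2)$ satisfies
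\begin{equation}\label{eq:beta}
Zs=\ell c,\qquad\text{where } c=\cos\beta,\quad s=\sin\beta,\quad Z=h-m+mc .
\end{equation}
For every $\sigma\in\{\pm1\}^m$ with $\sum_t\sigma_t=0$, define a configuration by
\begin{equation}\label{eq:state}
z_g=i\sigma_t\ \ (g\in\I_t),\qquad z_{p_t}=c-i\sigma_ts,\qquad z_p=1\ \ (\text{other }p\in\P),\qquad z_{p'}=-\bar z_p .
\end{equation}

\begin{proposition}\label{prop:construction}
The configuration~\eqref{eq:state} is an equilibrium. If
\[
\Delta=1-(m-1)^2s^2-ms^3/\ell
\]
is positive, then its gap is at least $\Delta n^{-C_0}$, where $C_0$ is an absolute constant.
\end{proposition}

\begin{proof}
The sums of $z$ over $\P$, $\P'$ and $\I$ are $Z$, $-Z$ and $0$. So the local field at $p_t$ is $Z-i\ell\sigma_t=(\ell/s)z_{p_t}$, and at the other vertices of $\P$ it is $Z$. The fields on $\P'$ are their mirror images. The field at $g\in\I_t$ is $z_g-z_{p_t}-z_{p'_t}=(1+2s)z_g$. This proves~\eqref{eq:field}.

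Write $z_p=a_p+ib_p$. Either clique contributes to the right side of~\eqref{eq:Q} the form
\[
Q_0(x)=\sum_pr_px_p^2-\Big(\sum_pa_px_p\Big)^2-\Big(\sum_pb_px_p\Big)^2,\qquad x\in\R^{\P}.
\]
Given a real vector $f$, let $x_p=(f_p+f_{p'})/2$, $y_p=(f_p-f_{p'})/2$ and $u_t=x_{p_t}$. Let $v_t$ be the mean of $f$ on $\I_t$, and let $f^\perp\in\R^\I$ be $f$ minus its block means. Put $T=\mathrm{Id}-\sigma\sigma^T$.

An edge from $\I_t$ to $p_{t'}$ or $p'_{t'}$ has cosine $-s\sigma_t\sigma_{t'}$. All other edges at $\I$ have cosine zero. Therefore
\begin{align}
\tfrac12Q(f)&=Q_0(y)+Q_0(x)+s\|f^\perp\|^2+\ell s\|v\|^2-2\ell s\langle v,Tu\rangle\notag\\
&=Q_0(y)+F(x)+s\|f^\perp\|^2+\ell s\|v-Tu\|^2,\label{eq:sos}
\end{align}
where $F(x)=Q_0(x)-\ell s\|Tu\|^2$.

We have $\|Tu\|^2=\|u\|^2+(m-2)\langle\sigma,u\rangle^2$ and $r_{p_t}-\ell s=Zc$. Also $\sum_pa_p=Z$. With $\bar x=\sum_pa_px_p/Z$, it follows that
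\[
F(x)=Z\sum_pa_p(x_p-\bar x)^2-\big(s^2+\ell s(m-2)\big)\langle\sigma,u\rangle^2 .
\]
Since $\sigma$ has sum zero, $\langle\sigma,u\rangle^2\leq m\sum_t(u_t-\bar x)^2$. Moreover
\[
Zc-m\big(s^2+\ell s(m-2)\big)=\ell\Delta/s\geq\Delta .
\]
In particular $Z\geq\Delta$, and we obtain $F(x)\geq\Delta\|x-\bar x\|^2$. The same bound, applied to $y$, gives
\[
Q_0(y)\geq\Delta\|y-\bar y\|^2+\ell s\sum_ty_{p_t}^2 .
\]

Adding a constant to $f$, we may assume that $\bar x=0$. We have $\Delta\leq1$, and $s\geq1/(2n)$ because $\tan\beta\geq1/h$. Now~\eqref{eq:sos} bounds in turn $\|x\|^2$, $\|y\|^2$, $\|f^\perp\|^2$ and $\|v\|^2$ by $n^{O(1)}Q(f)/\Delta$. The same bound then holds for $\|f\|^2$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
The graph $\G(m,1,m)$ is connected and $(2m-2)$-regular on $3m$ vertices. Equation~\eqref{eq:beta} holds with $s=1/m$, and then $\Delta=2(m-1)/m^2>0$. All the configurations~\eqref{eq:state} have $\sum_{\P}z_p=Z>0$, so distinct $\sigma$ give non-equivalent equilibria.
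\end{proof}

For $m=2$ the graph is a hexagon, and the two equilibria are its twisted states.

\section{Rigidity Above Two Thirds.}\label{sec:rigid}

In $\G(m,1,m)$ a vertex of $\I$ is almost at a right angle to all its neighbors. We first show that this is impossible above connectivity $2/3$.

\subsection{Few Local Fields Are Small.}

\begin{lemma}\label{lem:q}
At a stable equilibrium, $q_j\geq(\mu(\G)-2/3)n$ for every vertex $j$.
\end{lemma}

\begin{proof}
Write $\mu=\mu(\G)$. Shift the phases so that $z_j=i$, and write $z_k=a_k+ib_k$. Let $S$ consist of $j$ and its neighbors. Then
\[
|S|\geq\mu n,\qquad \sum_{k\in S}a_k=0,\qquad \sum_{k\in S}b_k^2=q_j .
\]
The matrix $N_{kl}=1-W_{kl}$ has row sums at most $(1-\mu)n$. We test~\eqref{eq:Q} on the vector $f$ that equals $a$ on $S$ and vanishes elsewhere.

By~\eqref{eq:field} we have $r_ka_k=\sum_lW_{kl}a_l$. Since $a$ sums to zero on $S$,
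\[
\sum_{k\in S}r_ka_k^2=-\sum_{k\in S}\sum_lN_{kl}a_ka_l\leq(1-\mu)n|S| .
\]
On the other hand $c_{kl}=a_ka_l+b_kb_l$, so
\begin{align*}
\sum_{k,l\in S}W_{kl}c_{kl}a_ka_l
&\geq\Big(\sum_{k\in S}a_k^2\Big)^2-\sum_{k,l\in S}N_{kl}-\Big(\sum_{k\in S}|b_k|\Big)^2\\
&\geq(|S|-q_j)^2-(1-\mu)n|S|-q_j|S| .
\end{align*}
Hence $0\leq Q(f)\leq|S|\big(2(1-\mu)n-|S|+3q_j\big)$, and $3q_j\geq(3\mu-2)n$.
\end{proof}

\begin{lemma}\label{lem:cs}
At a stable equilibrium of any graph, every set of vertices $X$ satisfies
\[
\Big|\sum_{j\in X}\frac{q_j-r_j}{r_j}\Big|\leq\frac n2\Big(\sum_{j\in X}\frac1{r_j}\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $f_j=z_j/r_j$ on $X$ and $f_j=0$ elsewhere. Then
\begin{gather*}
Q(f)=\sum_{j\in X}\frac1{r_j}-\sum_{j,k\in X}\frac{W_{jk}c_{jk}^2}{r_jr_k}\leq\sum_{j\in X}\frac1{r_j},\\
Q(z)=\sum_{j,k}W_{jk}(c_{jk}-c_{jk}^2)\leq\frac{n^2}4,\qquad Q(f,z)=\sum_{j\in X}\frac{r_j-q_j}{r_j}.
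\end{gather*}
Apply the Cauchy--Schwarz inequality for $Q$.
\end{proof}

For the rest of this section assume $\mu(\G)\geq2/3+\eps$. In particular $\eps\leq1/3$.

\begin{proposition}\label{prop:sum}
Every stable equilibrium satisfies $\sum_j1/r_j\leq\eps^{-2}$.
\end{proposition}

\begin{proof}
Let $A=\sum_j1/r_j$. The two lemmas give $\eps A-1\leq\sqrt A/2$. If $A>\eps^{-2}$, then $\sqrt A<\eps A$. This yields $A<2/\eps\leq\eps^{-2}$, a contradiction.
\end{proof}

\subsection{Covering the Stable Equilibria.}
To a stable equilibrium we associate the vector
\[
\Psi(z)=\phi(Wz)=(\sqrt{r_j}\,z_j)_j .
\]
Let $\mathcal S\subseteq\C^n$ be the set of these vectors. It lies in the ball of radius $n$ about the origin. All balls are closed and Euclidean.

\begin{lemma}\label{lem:doubling}
There is $K=K(\eps)$ such that, for every $\psi\in\C^n$ and $\rho>0$, the points of $\mathcal S$ within distance $\rho$ of $\psi$ are covered by $K$ balls of radius $\rho/4$.
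\end{lemma}

\begin{proof}
Put $L=4\eps^{-2}+1$, $w_j=\max(|\psi_j|^2,\rho)$ and $D=\operatorname{diag}(\sqrt{w_j})$. Let $z$ be a stable equilibrium such that $\Psi=\Psi(z)$ satisfies $\|\Psi-\psi\|\leq\rho$.

We claim that
\begin{equation}\label{eq:w}
\sum_j1/w_j\leq L .
\end{equation}
By Proposition~\ref{prop:sum}, the indices with $r_j\leq4w_j$ contribute at most $4\eps^{-2}$. Every other index satisfies $|\Psi_j-\psi_j|^2\geq w_j\geq\rho$. There are at most $\rho$ of these, and they contribute at most $1$. This proves~\eqref{eq:w}.

Let $X=\{j:|\psi_j|^2<\rho\}$ and $Y=\{j:r_j<w_j/4\}$. By~\eqref{eq:w} we have $\sum_Xw_j\leq L\rho^2$. On $Y\setminus X$ we have $w_j\leq4|\Psi_j-\psi_j|^2$. Therefore
\begin{equation}\label{eq:Y}
\sum_{j\in Y}w_j\leq(L+4)\rho^2\leq2L\rho^2 .
\end{equation}
Outside $X$, inequality~\eqref{eq:hat} gives $w_j|z_j-\hat\psi_j|^2\leq4|\Psi_j-\psi_j|^2$. So the vector $\xi=D(z-\hat\psi)$ satisfies
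\[
\|\xi\|^2\leq4\rho^2+4L\rho^2\leq8L\rho^2 .
\]

The matrix $T=D^{-1}WD^{-1}$ does not depend on $z$. By~\eqref{eq:w} its Frobenius norm is at most $L$, and
\[
D^{-1}Wz=D^{-1}W\hat\psi+T\xi .
\]
Fix $\kappa>0$. Lemma~\ref{lem:compact} provides a list of vectors, independent of $z$ and of length bounded in terms of $L$ and $\kappa$, one of whose members $v$ satisfies $\|D^{-1}(Wz-v)\|\leq\kappa\rho$.

Let $e=Wz-v$. By~\eqref{eq:phi},~\eqref{eq:Y} and the Cauchy--Schwarz inequality,
\[
\|\Psi-\phi(v)\|^2\leq\sum_{j\notin Y}\frac{4|e_j|^2}{r_j}+\sum_{j\in Y}2|e_j|\leq\big(16\kappa^2+2\kappa\sqrt{2L}\big)\rho^2 .
\]
For $\kappa$ small in terms of $L$ this is at most $\rho^2/16$. The vectors $\phi(v)$ are the required centers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Iterating Lemma~\ref{lem:doubling}, we cover $\mathcal S$ by $K^t$ balls of radius $\rho=n2^{-t}$, for any integer $t\geq0$. Let $z,z'$ be stable equilibria whose images lie in the same ball. By~\eqref{eq:hat},
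\begin{equation}\label{eq:close}
\sum_j\sqrt{r_jr_j'}\,|z_j-z_j'|^2\leq4\rho^2 .
\end{equation}

(a) By the Cauchy--Schwarz inequality and Proposition~\ref{prop:sum},
\[
\|z-z'\|^2\leq2\rho\Big(\sum_j\frac{4}{\sqrt{r_jr'_j}}\Big)^{1/2}\leq\frac{4\rho}{\eps}.
\]
For $t=\lceil\log_2(8/(\eps\eta^2))\rceil$ this is less than $\eta^2n$. Hence $N_\eta(\G)\leq K^t\leq(2/\eta)^C$.

(b) Take $t=\lceil\log_2(100n^2/\gamma)\rceil$. Since $r_j,r_j'\geq1$, inequality~\eqref{eq:close} shows that corresponding phases of $z$ and $z'$ differ by less than $\gamma/(2n)$. If $z$ has gap at least $\gamma$, then by~\eqref{eq:lip} the gap is positive on the whole segment between the two phase vectors. Unless this segment is a phase shift, $E$ is strictly convex on it, and its endpoints cannot both be critical. So each ball accounts for at most one equivalence class, and $K^t\leq(n/\gamma)^C$.

(c) The tangent space of a manifold of equilibria lies in the kernel of $H$. The nullity of $H$ is the multiplicity of the eigenvalue $1$ of the symmetric matrix with entries $W_{jk}c_{jk}/\sqrt{r_jr_k}$. This multiplicity is at most the squared Frobenius norm, which is at most $(\sum_j1/r_j)^2\leq\eps^{-4}$.
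\end{proof}

\subsection{Positive Connectivity Does Not Bound the Dimension.}\label{sec:dim}
A variant of the construction in~\cite{Sclosa} shows that (c) fails at connectivity $1/4$. Take $d$ cycles with vertices indexed by $\Z/8\Z$. Join vertex $j$ of each cycle to the vertices $j\pm2$ of every other cycle. The graph has $n=8d$ vertices and degree $n/4$.

Give vertex $j$ of the $a$-th cycle the phase $\pi j/4+\alpha_a$. Its two neighbors in any other cycle have opposite phases, so we obtain a $d$-dimensional torus of equilibria. At $\alpha=0$ the edges between cycles have cosine zero, and $H$ is positive semidefinite with nullity exactly $d$. By the Morse--Bott lemma, the nearby points of the torus are local minima. They form a manifold of stable equilibria of dimension $n/8$.

\section{The Size of the Jump.}\label{sec:jump}

The next lemma shows that above connectivity $1/2$ the oscillators with small local field behave like binary variables, as they do in Section~\ref{sec:many}.

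\begin{lemma}\label{lem:axis}
Let $\mu(\G)\geq\mu>1/2$, and let $\tau>0$ be small in terms of $\mu$. At a stable equilibrium put $X=\{j:r_j\leq2\tau^3n\}$. Then $|X|\leq(1-\mu+5\tau)n$. Moreover, there is a unit complex number $e$ such that all but $\tau n$ vertices $k\in X$ have $z_k$ within $O_\mu(\sqrt\tau)$ of $e$ or $-e$.
\end{lemma}

\begin{proof}
Let $X_1=\{j\in X:q_j\geq2\tau n\}$. On $X_1$ we have $q_j-r_j\geq\tau n$, so Lemma~\ref{lem:cs} gives $\sum_{X_1}1/r_j\leq1/(4\tau^2)$. Hence $|X_1|\leq\tau n$.

We may assume that $X_0=X\setminus X_1$ is non-empty. Fix $j\in X_0$ and put $e=z_j$. For $k\in X_0$, at least $(2\mu-1)n$ vertices $l$ have $W_{jl}=W_{kl}=1$. Each of them satisfies $|\sin(\theta_j-\theta_k)|\leq|c_{jl}|+|c_{kl}|$. Squaring and summing over $l$, we get
\[
\sin^2(\theta_j-\theta_k)\leq\frac{2(q_j+q_k)}{(2\mu-1)n}\leq\frac{8\tau}{2\mu-1}\leq\frac12 .
\]
This proves the second claim. It also shows that each $k\in X_0$ with $W_{jk}=1$ contributes at least $1/2$ to $q_j<2\tau n$. There are at most $4\tau n$ such vertices, so $|X_0|\leq(1-\mu+4\tau)n$.
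\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jump}]
For $\mu>2/3$ the claim follows from Theorem~\ref{thm:main}(ii)(a). Let $1/2<\mu<2/3$.

For the lower bound we use $\G(m,1,m)$, whose connectivity tends to $2/3$. Let $\eta$ be small and $m$ large. Suppose that the equilibria given by $\sigma$ and $\sigma'$ are not $\eta$-separated, and let $\alpha$ be a shift that witnesses this. The phases on $\P$ are $O(1/m)$, so $|1-e^{i\alpha}|\leq1$. Each $t$ with $\sigma_t\neq\sigma'_t$ then contributes at least $1$ to the squared distance. Thus $\sigma$ and $\sigma'$ differ in fewer than $3\eta^2m$ places. A greedy selection gives
\[
N_\eta\geq\binom m{m/2}\,2^{-\mathcal H(3\eta^2)m},
\]
where $\mathcal H$ is the binary entropy. Hence $\Sigma(\mu)\geq1/3$.

For the upper bound, fix $\eta$ and let $\tau$ be small. Apply Lemma~\ref{lem:compact} to $W/n$. It covers all the vectors $Wz$ by balls of radius $\tau^4n^{3/2}$, whose number depends only on $\tau$. Consider a family of pairwise $\eta$-separated stable equilibria with $Wz$ in one of these balls. Fix a member $z^*$ and put $X^*=\{k:r_k^*\leq\tau^3n\}$. By Lemma~\ref{lem:axis}, $|X^*|\leq(1-\mu+5\tau)n$.

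Every member $z$ satisfies $\|Wz-Wz^*\|\leq2\tau^4n^{3/2}$. By~\eqref{eq:hat},
\[
\sum_{k\notin X^*}|z_k-z_k^*|^2\leq16\tau^2n .
\]
Also, at most $4\tau^2n$ vertices of $X^*$ have $r_k>2\tau^3n$. Apply Lemma~\ref{lem:axis} to $z$, and round $e$ to a fixed $\tau$-net of the circle. We find that $z$ lies within $O_\mu(\sqrt{\tau n})$ of a vector that agrees with $z^*$ outside $X^*$ and takes the values $\pm e$ on $X^*$.

There are $O(1/\tau)\,2^{|X^*|}$ such vectors. For small $\tau$, each is that close to at most one member of the family. Hence $N_\eta(\G)\leq O_\tau(1)\,2^{(1-\mu+5\tau)n}$. Let $n\to\infty$ and then $\tau\to0$.
\end{proof}

\section{The Complexity of Detecting Stable Equilibria.}\label{sec:complexity}

This section proves the two halves of Theorem~\ref{thm:complexity}.

\subsection{An Algorithm Above the Threshold.}
The proof of Lemma~\ref{lem:doubling} is constructive. Given $\psi$ and $\rho$, discard the ball if~\eqref{eq:w} fails. Otherwise compute the new centers from the leading eigenvectors of $T$. The lemma gives radius $\rho/4$, and we only use $\rho/2$. This slack allows all computations to be rounded to polynomially many digits.

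After $O(\log(n/\gamma))$ rounds we have $(n/\gamma)^{O_\eps(1)}$ centers $\psi$. By~\eqref{eq:hat}, a stable equilibrium with $\|\Psi(z)-\psi\|\leq\rho$ satisfies $\|z-\hat\psi\|\leq2\rho$. So in polynomial time we obtain a list of phase vectors that approximates every stable equilibrium to within $\gamma^2/(1000n^2)$.

Accept if some $\vartheta$ in the list passes three tests:
\begin{itemize}
\item the gap of $H(\vartheta)$ is at least $\gamma/2$;
\item $\|\nabla E(\vartheta)\|\leq\gamma^2/(100n)$;
\item two of its phases are at distance at least $1$ in $\T$.
\end{itemize}

A non-synchronized equilibrium is not contained in an open half circle, so two of its phases are at distance at least $\pi/2$. If it has gap at least $\gamma$, then by~\eqref{eq:lip} its approximation passes the tests, with enough room for rounding errors.

Conversely, suppose that $\vartheta$ passes. Consider the ball of radius $R=\gamma/(8n)$ about $\vartheta$, in the hyperplane through $\vartheta$ orthogonal to $(1,\ldots,1)$. By~\eqref{eq:lip} the gap is at least $\gamma/4$ on this ball. On its boundary,
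\[
E-E(\vartheta)\geq\gamma R^2/8-\gamma^2R/(100n)>0 .
\]
So the interior contains a local minimum of $E$, which is not synchronized by the third test. This proves the second half of Theorem~\ref{thm:complexity}.

\subsection{A Reduction Below the Threshold.}
Given triples of Boolean variables, it is NP-complete to decide whether some assignment makes exactly one variable of each triple true~\cite{Schaefer}, \cite[problem LO4]{GJ}. Add one common new variable to all the triples. The question becomes whether a system
\begin{equation}\label{eq:system}
\sum_{t\in B}\sigma_t=0\quad\text{for all }B\in\mathcal B,\qquad \sigma\in\{\pm1\}^m,
\end{equation}
has a solution, where $\mathcal B$ is a family of four-element sets. We add unused variables until $m$ is even, $m\geq\max(10,1/\eps)$, and at least half of the variables are unused. Then any solution can be modified so that $\sum_t\sigma_t=0$.

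Let $\lambda=m^A$, where $A$ is a large absolute constant. Start from $\G(m,\ell,h)$ with
\[
\ell=10\lambda,\qquad h=m\ell-7\lambda .
\]
In each block $\I_t$ mark a subset $\M_t$ of size $\lambda$. For each $B\in\mathcal B$ choose $100m$ vertices of $\P$, called the \emph{checkers} of $B$. All checkers are distinct from each other and from $p_1,\ldots,p_m$. For every checker $p$ of $B$, delete the edges from $p$ and $p'$ to $\bigcup_{t\in B}\M_t$. Call the resulting graph $\G$.

The checkers, the vertices $p_t$, and their images in $\P'$ are \emph{special}. The other vertices of $\P\cup\P'$ are \emph{ordinary}. Each clique has $\nu=m+100m|\mathcal B|$ special vertices, a number polynomial in $m$ and independent of $\lambda$. We have $n=(30m-14)\lambda$ and $\delta+1\geq(20m-17)\lambda$. Hence $\mu(\G)\geq2/3-\eps$.

The first half of Theorem~\ref{thm:complexity} follows from the next two lemmas, with $\gamma=n^{-\lceil C_0\rceil-1}$.

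\begin{lemma}
If~\eqref{eq:system} has a solution, then $\G$ has a non-synchronized equilibrium with gap at least $n^{-C_0-1}$.
\end{lemma}

\begin{proof}
Take a solution with $\sum_t\sigma_t=0$. Since $h>m$, equation~\eqref{eq:beta} has a root by the intermediate value theorem. We have $Z\geq h-m\geq(m-0.8)\ell$, so $s\leq1/(m-0.8)$. Hence $(m-1)^2s^2\leq1-0.2/m$ and $ms^3/\ell\leq0.1/m$. This gives $\Delta\geq0.1/m\geq1/n$.

In the configuration~\eqref{eq:state} all the deleted edges have cosine zero. At every vertex, the values of $z$ at the deleted neighbors sum to zero. So the deletion changes neither the local fields nor the Hessian, and Proposition~\ref{prop:construction} applies.
\end{proof}

\begin{lemma}
If $\G$ has a non-synchronized stable equilibrium, then~\eqref{eq:system} has a solution.
\end{lemma}

\begin{proof}
We write $O^*(\cdot)$ when the implied constant is bounded by a fixed polynomial in $m$, independent of $\lambda$. Let $z$ be the equilibrium.

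\smallskip\noindent\textit{Step 1: vertices with the same neighbors have the same phase.}
The ordinary vertices of $\P$ have the same local field, so they share a value $\zeta$ of $z$. Likewise those of $\P'$ share a value $\zeta'$.

For $g\in\I$ we have $(r_g-1)z_g=\sum_{k\sim g}z_k$. If this sum vanished, then small rotations of $z_g$ would preserve the energy. They would give local minima, and hence equilibria. This is impossible, because such rotations change the equation at a neighbor of $g$. So $r_g>1$, and $z$ is constant on each of the sets $\M_t$ and $\I_t\setminus\M_t$. We call these $2m$ sets \emph{classes}.

\smallskip\noindent\textit{Step 2: the two cliques are opposite.}
Let $Y=\sum_{g\in\I}z_g$. Equation~\eqref{eq:field} at an ordinary vertex shows that $Y\bar\zeta$ has imaginary part $O^*(1)$. Testing $Q$ on the indicator of the ordinary vertices of $\P$ gives $\Re(Y\bar\zeta)\geq-O^*(1)$. The same holds for $\zeta'$. Hence
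\begin{equation}\label{eq:Yray}
Y=|Y|\zeta+O^*(1)=|Y|\zeta'+O^*(1).
\end{equation}

For $g\in\I$, the number $(r_g-1)z_g$ differs from $h(\zeta+\zeta')$ by at most $4\nu$. Suppose that $h|\zeta+\zeta'|>100\nu$, and let $e$ be the direction of $\zeta+\zeta'$. Then all the $z_g$ are within an angle $0.1$ of $e$, and so $|Y|\geq0.9m\ell$. By~\eqref{eq:Yray}, both $\zeta$ and $\zeta'$ are within an angle $0.2$ of $e$. The local fields at the special vertices then have a positive component along $e$. So all phases lie in an open half circle, a contradiction.

Therefore $\zeta+\zeta'=O^*(1/\lambda)$ and $r_g=O^*(1)$ for $g\in\I$. By~\eqref{eq:Yray}, also $Y=O^*(1)$. Shift the phases so that $\zeta=1$.

\smallskip\noindent\textit{Step 3: the independent set lies near the imaginary axis.}
Let $f=1_\P-1_{\P'}$, and let $X$ be the class of a vertex $g\in\I$. We have
\begin{gather*}
Q(f)=\sum_{k\in\I}(r_k-1)=O^*(\lambda),\qquad Q(1_X)=|X|(r_g-1)=O^*(\lambda),\\
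Q(f,1_X)=-|X|\big(2h\Re z_g+O^*(1)\big).
\end{gather*}
As $|X|\geq\lambda$, the Cauchy--Schwarz inequality gives $\Re z_g=O^*(1/\lambda)$. So $z_g=i\sigma_g+O^*(1/\lambda)$, with signs $\sigma_g$ that are constant on classes. The sum $\sum_g\sigma_g$ is a multiple of $\lambda$, and it is $O^*(1)$ because $Y$ is. Hence it is zero.

\smallskip\noindent\textit{Step 4: every checker is satisfied.}
For a special vertex $p\in\P$, let $d_p$ be the number of its neighbors in $\I$, and let $\omega_p$ be the sum of their signs. Put $\rho_p=\sqrt{h^2+\omega_p^2}$. The local fields at $p$ and $p'$ are $\pm h+i\omega_p+O^*(1)$. So for $k\in\{p,p'\}$ and $g\in\I$,
\begin{equation}\label{eq:special}
r_k=\rho_p+O^*(1),\qquad c_{gk}=\sigma_g\omega_p/\rho_p+O^*(1/\lambda).
\end{equation}

For $k\in\P\cup\P'$ put $U_k=\sum_gc_{gk}$ and $V_k=\sum_g\sigma_gc_{gk}$, both summed over the neighbors of $k$ in $\I$. Test $Q$ on the vector with $f_g=\sigma_g$ on $\I$ and $f_k=V_k/r_k$ on $\P\cup\P'$. In the double sum of~\eqref{eq:Q}, each clique contributes $|\sum_kf_kz_k|^2\geq0$. Dropping these two terms and using $\sum_\I(r_g-1)=\sum_kU_k$, we get
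\[
0\leq Q(f)\leq\sum_{k\in\P\cup\P'}\big(U_k-V_k^2/r_k\big).
\]
The sum of $U_k$ over the ordinary vertices is $(h-\nu)\Re\big(\bar Y(\zeta+\zeta')\big)=O^*(1)$. For the special vertices we use~\eqref{eq:special}. The result is
\begin{equation}\label{eq:balance}
\sum_{p\in\P\text{ special}}\frac{\omega_p^2}{\rho_p^3}\big(\rho_p^2-d_p^2\big)\geq-O^*(1).
\end{equation}

Recall that $\sum_g\sigma_g=0$, and note that $93\lambda\leq h\leq10m\lambda$. For $p=p_t$ we have $d_p=h-3\lambda$ and $|\omega_p|\leq10\lambda$. So $\rho_p^2-d_p^2\leq7h\lambda$, and the term in~\eqref{eq:balance} is at most $700\lambda^3/h^2$.

For a checker $p$ of $B$ we have $d_p=h+3\lambda$ and $\omega_p=-\lambda\sum_{t\in B}\sigma_t$, where $\sigma_t$ is the sign on $\M_t$. So $d_p^2-\rho_p^2\geq5h\lambda$ and $\rho_p^3\leq2h^3$. The term is therefore non-positive. If $\omega_p\neq0$, then $|\omega_p|\geq2\lambda$ and the term is at most $-10\lambda^3/h^2$.

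If $\sigma$ violated one equation of~\eqref{eq:system}, the left side of~\eqref{eq:balance} would be at most
\[
(700m-1000m)\lambda^3/h^2\leq-3\lambda/m .
\]
For $A$ large this contradicts~\eqref{eq:balance}. Hence $\sigma$ solves~\eqref{eq:system}.
\end{proof}

\begin{corollary}
For every $\eps>0$, it is coNP-hard to decide whether all stable equilibria of a graph with connectivity at least $2/3-\eps$ are synchronized.
\end{corollary}

\end{document}
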